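# The largest $(k,\ell)$-sum-free sets in finite abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the maximum size of a $(k,\ell)$-sum-free subset of every finite abelian group, for all $k>\ell\ge1$. The maximum density depends only on the exponent of the group, and it is attained by the preimage of an interval in a cyclic quotient. This extends the Green–Ruzsa theorem on sum-free sets and proves conjectures of Hamidoune–Plagne and Bajnok–Matzke. We also classify the extremal sets in $\mathbb F_p^r$ for $p\equiv1\pmod{k+\ell}$, answering a question of Wei, Zhang and Ge, and we solve the density problem for compact abelian groups.

## 1. Introduction

Fix integers $k>\ell\ge1$ and put
$$h=k+\ell,\qquad M=k-\ell\le h-2 .$$
A subset $A$ of an abelian group is *$(k,\ell)$-sum-free*, or simply *free*, if $0\notin kA-\ell A$. Here $kA$ is the $k$-fold sumset. For finite $G$, let $\mu(G)$ be the maximum density $|A|/|G|$ of a free subset.

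For $d=hj+s$ with $0\le s<h$, define
$$
\gamma(d)=\begin{cases} j+1&\text{if the open interval }(\ell j,\ \ell j+s)\text{ contains a multiple of }\gcd(d,M),\\ j&\text{otherwise.}\end{cases}
$$
The set $\{a,\dots,a+i\}\subseteq\mathbb Z_d$ is free exactly when $Ma$ is congruent modulo $d$ to an integer in $(\ell i,d-ki)$. So $\gamma(d)$ is the size of the largest free interval in $\mathbb Z_d$.

**Theorem 1.** *For all $k>\ell\ge1$ and every finite abelian group $G$ of exponent $e$,*
$$\mu(G)=\max_{d\mid e}\frac{\gamma(d)}d .$$

The lower bound follows by pulling back intervals. The upper bound was known in the following cases.

- Green and Ruzsa [4] proved it for $(k,\ell)=(2,1)$.
- Hamidoune and Plagne [5] conjectured $\mu(G)=\mu(\mathbb Z_e)$ when $\gcd(e,M)=1$. They proved this when, in addition, some divisor of $e$ is not $1$ modulo $h$.
- Bajnok [1] proved $\mu(G)=\mu(\mathbb Z_e)$ when some $d\mid e$ is not congruent modulo $h$ to any of $1,\dots,\gcd(d,M)$.
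- Bajnok and Matzke [3] proved Theorem 1 for cyclic groups and conjectured it in general. See also [2, Problem 24].

The noncyclic results in [1, 5] cover groups where an interval gives density at least $1/h$. In the other groups the general upper bound was about $1/h$, which can be too large by a factor of almost two. For example, let $\ell=1$ and let $M\ge4$ be a power of two. Then $1/h=1/(M+2)$, whereas Theorem 1 gives $\mu(\mathbb Z_{2M}^r)=1/(2M)$.

Wei, Zhang and Ge [12] classified the largest free subsets of $\mathbb F_p^r$ for primes $p>h$ with $p\not\equiv1\pmod h$. Their first open problem asks for the size and structure when $p\equiv 1\pmod h$. The case $h=3$ is classical, and we settle the others.

**Theorem 2.** *Let $h\ge4$ and let $p=hm+1$ be prime. The largest free subsets of $\mathbb F_p^r$ have size $mp^{r-1}$. Up to automorphism they are exactly the following.*

1. *The sets $I\times\mathbb F_p^{r-1}$, where $I$ is a free interval of size $m$.*
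2. *Only when $\ell=1$, the sets*
$$\big(\{a\}\times(\mathbb F_p^{r-1}\setminus W)\big)\cup\big([a+1,a+m-1]\times\mathbb F_p^{r-1}\big)\cup\big(\{a+m\}\times W\big),$$
*where $k(a+m)=a$ and $W$ is a proper subspace of $\mathbb F_p^{r-1}$. The middle part is empty if $m=1$.*

The size in Theorem 2 can also be deduced from Lee's theorem on difference sets [9] and Kneser's theorem.

The next result completes the work of Kravitz [8] on compact groups.

**Corollary 3.** *In a compact abelian group $G$, the supremum of the Haar measures of measurable free sets is $\sup_\chi\mu(\chi(G))$. Here $\chi$ runs over the continuous characters, and $\mu(\mathbb T)=1/h$.*

**Method.** Call a subgroup *heavy* if $A$ fills more than half of one of its cosets. We show that a minimal counterexample has no heavy subgroup of index dividing $e$, and then we construct one.

At primes not dividing $M$ we combine a large Fourier coefficient with Kneser's theorem in the fibres, following the strategy of [4]. At primes dividing $M$, subgroups of small index defeat this argument. There we find a short torsion element by pigeonhole and project along it, much as in flatness arguments in the geometry of numbers [6].

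## 2. Heavy subgroups

Write $X/K$ for the image of $X$ in $G/K$. We use Kneser's theorem [7] in the following form. Let $X_1,\dots,X_t\subseteq G$ be nonempty, let $L\le G$, and suppose $S=X_1+\dots+X_t+L\ne G$. Then the stabilizer $K$ of $S$ is a proper subgroup containing $L$, and
$$\sum_i\big(|X_i/K|-1\big)\le |S/K|-1\le [G:K]-2. \tag{2.1}$$

Let $A\subseteq G$ be a nonempty free set of density $\alpha$. For $K\le G$ put
$$d_K=[G:K],\qquad w_K=|A/K|-1,\qquad f_K(x)=|A\cap x|/|K|\quad(x\in G/K).$$

A *solution* is a tuple with $x_1+\dots+x_k=x_{k+1}+\dots+x_h$. For a solution in $A/K$, the corresponding signed sum of the fibres $A\cap x_i$ is a subset of $K$ missing $0$. By pigeonhole,
$$f_K(x_i)+f_K(x_j)\le1\qquad(i\ne j). \tag{2.2}$$
By Kneser's theorem, there is a subgroup $K'<K$ of index $u\ge2$ with
$$\sum_i\big(\lceil uf_K(x_i)\rceil-1\big)\le\sum_i\big(|(A\cap x_i)/K'|-1\big)\le u-2. \tag{2.3}$$

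A subgroup $H$ is *heavy* if $\max f_H>1/2$. The trivial subgroup is heavy. If $K$ is not heavy, then $|A+K|\ge2|A|$. If $H$ is heavy and $B=A/H$, then
$$0\notin(k-1)B-(\ell-1)B. \tag{2.4}$$
Otherwise we could add a point with $f_H>1/2$ to both sides and violate (2.2).

**Lemma 4.** *Let $H$ be heavy, with $|A+H|\le2|A|$, and let $B=A/H$. There are nonempty $U,V\subseteq B$ such that*
$$|U|+|V|\ge2\alpha d_H,\qquad 0\notin U-V+(k-1)B-(\ell-1)B.$$

*Proof.* Let $F=\max f_H$ and $b(t)=|\{f_H>t\}|$. Then
$$\int_0^F b=\alpha d_H,\qquad \int_0^{1-F}b\le(1-F)|B|\le2(1-F)\alpha d_H.$$
So the mean of $b$ on $(1-F,F)$ is at least $\alpha d_H$. Hence some $t$ in this interval has $b(t)+b(1-t)\ge2\alpha d_H$. Take $U=\{f_H>t\}$ and $V=\{f_H>1-t\}$, and apply (2.2). ∎

**Proposition 5.** *Let $h\ge4$, let $G$ have exponent $e$, and put $\theta=\max_{d\mid e}\lfloor d/h\rfloor/d$. Let $G_1$ be the product of the Sylow subgroups of $G$ for the primes $p\equiv1\pmod h$. If $h=4$, assume $G=G_1$.*

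*Suppose that $\alpha\ge\theta$, and that free sets in proper quotients of $G$ have density at most $\theta$. Then there is a heavy subgroup $K\le G_1$ with $G_1/K$ cyclic.*

*Proof.* We may assume $G_1\neq0$, so that $1/(h+1)\le\theta\le1/h$. With normalized Fourier coefficients, freeness gives
$$\sum_\chi\widehat{1_A}(\chi)^k\,\overline{\widehat{1_A}(\chi)}^{\,\ell}=0.$$
By Parseval's identity, some nontrivial $\chi$ has $|\widehat{1_A}(\chi)|=\eta\alpha$ with
$$\eta^{h-2}\ge\frac{\alpha}{1-\alpha}\ge\frac1h,\qquad\text{and hence}\qquad\eta\ge\frac12. \tag{2.5}$$

Put $K=G_1\cap\ker\chi$, so that $G_1/K$ is cyclic. Suppose $K$ is not heavy; in particular $K\neq 0$. Write $f=f_K$, $F=\max f\le1/2$ and $B=A/K$.

In (2.3) we have $u=hv+1$ with $v\ge1$, and so $\lceil uf(x_i)\rceil-1\ge v\lfloor hf(x_i)\rfloor$. Every solution in $B$ therefore satisfies
$$\sum_i\lfloor hf(x_i)\rfloor<h. \tag{2.6}$$
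Thus $E=\{f\ge1/h\}$ is free, and it has density at most $\theta$.

If $B$ had density at most $1/2$, we would get
$$\alpha\le\frac1{2h}+\theta\Big(\frac12-\frac1h\Big)\le\frac1h-\frac1{h^2}<\frac1{h+1}.$$
So $B$ has density greater than $1/2$, and any $x_2,\dots,x_{h-1}\in B$ extend to a solution in $B$. Choosing all of them at a maximum of $f$, (2.6) gives $(h-2)\lfloor hF\rfloor<h$. Hence $F<2/h$.

Since $\chi$ is a nontrivial character of $G/K$, we have $\eta\alpha\le\mathbb E|f-c|$ for every constant $c$. Also
$$\mathbb E|f-1/h|=2\,\mathbb E(f-1/h)_++1/h-\alpha .$$
As $E$ has density at most $\alpha$, this yields
$$\eta\le2\Big(F-\frac1h\Big)_++\frac1{h\alpha}-1. \tag{2.7}$$
For $h\ge6$ the right side is less than $3/h\le1/2$. For $h=5$ we have $\alpha\ge2/11$, so it is less than $2/5+1/10$. Both contradict (2.5).

Now let $h=4$. Let $\tau>0$ be the largest number for which $\{f\ge\tau\}$ has density greater than $1/2$. There is a solution in which two terms have $f=F$ and the other two have $f\ge\tau$. By (2.3), $2\lceil uF\rceil+2\lceil u\tau\rceil\le u+2$. Since $u$ is a product of primes congruent to $1$ modulo $4$, either
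$$u=5,\quad F\le\tfrac25,\quad \tau\le\tfrac15,\qquad\text{or}\qquad u\ge13,\quad F+\tau\le\tfrac12+\tfrac1u. \tag{2.8}$$

*Case $e\ne5$.* Here $\alpha\ge3/13$, so $\eta\ge\sqrt{3/10}>0.54$, and (2.7) gives $F>0.47$. By (2.8), $\tau\le15/26-F<1/4$. Averaging the inequality
$$f\le\tau+(\tfrac14-\tau)1_{\{f>\tau\}}+(F-\tfrac14)1_E$$
gives $\alpha(\frac54-F)\le\frac18+\frac\tau2$. Substituting the bounds for $\alpha$ and $\tau$ gives $F\le13/28<0.47$, a contradiction.

*Case $e=5$.* Here $G/K\cong\mathbb Z_5$. List the values of $f$ as $f_1\ge\dots\ge f_5$. Then $f_1=F$, $f_2<1/4$, $f_3=\tau$ and $\sum f_i=5\alpha\ge1$.

We claim that $2F+\tau\le1$. This is clear in the first alternative of (2.8). In the second, $u\ge25$, so $F+\tau\le0.54$. Then $1\le F+\frac14+3\tau$ forces $\tau>0.1$, and so $2F+\tau\le1.08-\tau<1$. Therefore
$$5\alpha\eta\le\sum_i|f_i-\tau|=2F+2f_2+\tau-5\alpha<\tfrac12,$$
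contradicting (2.5). ∎

## 3. A minimal counterexample

Suppose Theorem 1 fails, and let $G$ be a counterexample of least order. By [4] we have $h\ge4$, and by [3] the group $G$ is not cyclic. Put $\theta=\max_{d\mid e}\gamma(d)/d$, and fix a free set $A\subseteq G$ of density $\alpha>\theta$. By minimality:

> **(M)** In a smaller group of exponent dividing $e$, every free set has density at most $\theta$.

If $K$ is the stabilizer of $kA-\ell A$, then $A/K$ is free, so $K=0$. Since $\theta|G|$ is an integer, (2.1) gives
$$h\theta|G|\le h(|A|-1)<|kA-\ell A|<|G|. \tag{3.1}$$

In particular $\theta<1/h$. Let $d=hj+s$ divide $e$, with $0\le s<h$, and put $\delta=\gcd(d,M)$. Then $\gamma(d)=j$ and $s\ge1$. The interval $(\ell j,\ell j+s)$ contains no multiple of $\delta$, and its midpoint is $(d-Mj)/2$. Thus
$$1\le s\le\delta,\qquad \frac{d-Mj}{\delta}\ \text{ is odd and positive},\qquad \theta\ge\frac jd\ge\frac{1-\delta/d}{h}. \tag{3.2}$$
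It also follows that $\theta$ agrees with the quantity in Proposition 5.

The group $G$ has no nontrivial direct factor $T$ with $MT=0$. Indeed, if $G=T\times G'$, then every slice $\{y:(x,y)\in A\}$ is free in $G'$, contradicting (M).

Consequently, for each prime $p\mid e$, the least power $q_p$ of $p$ that does not divide $M$ is a divisor of $e$. Put $\theta_p=\lfloor q_p/h\rfloor/q_p$. By (3.2),
$$\theta\ge\theta_p\ge\frac{1-1/p}{h}. \tag{3.3}$$
Call a prime $p\mid e$ *small* if $p\mid M$, and *large* otherwise.

**Lemma 6.**

- (a) *If $p$ is large, then $p\equiv1\pmod h$ and $\theta_p\ge1/(h+1)$.*
- (b) *If $p\in\{2,3\}$ is small, then $\theta_p=(1-1/p)/M$.*
- (c) *If $2\mid e$, then $M\ge4$ is a power of $2$. If moreover $4M\mid e$, then $\theta\ge3/(4M)$.*
- (d) *If $p$ is odd and small, then $h\ge p+4$ and $(p,h)\ne(5,9)$.*
- (e) *If there is a small prime, then $h\ge6$. If $h\ge5$, then $\theta_p\ge1/(2h-4)$ for every $p\mid e$.*

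*Proof.* For (a), take $d=p$ in (3.2).

For (b), take $d=q_p=p\delta$. Then $j\ge1$, so the positive odd integer $(d-Mj)/\delta$ is less than $p$ and equals $1$. Hence $Mj=(p-1)\delta$.

For (c), the prime $2$ is small by (a). The last identity gives $M=\delta$ and $j=1$. So $M$ is a power of $2$ and $M+2\le h<2M$, whence $M\ge4$. If $d=4M$ divides $e$, then $j\in\{2,3\}$ and $4-j$ is odd, so $j=3$.

For (d), suppose $h\le p+3$. Then $M=p$ and $h=p+2$. For $d=p^2$ we get $s=4$, so $d-Mj=2\ell j+4$ is even, contrary to (3.2). If $(p,h)=(5,9)$, then $d=25$ has $s=7>\delta=5$.

Part (e) follows from (a)–(d) and (3.3). ∎

If $q_p\mid d_K$, then $2\theta_pd_K$ is an integer. Since $\alpha>\theta_p$, we obtain
$$q_p\mid d_K\ \text{ and }\ |A+K|\ge2|A|\quad\Longrightarrow\quad w_K\ge2\theta_pd_K. \tag{3.4}$$

**Lemma 7.** *Every proper subgroup $K$ has $w_K\ge\theta d_K>0$. If also $K\ne0$, then $w_K\ge\alpha d_K$.*

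*Proof.* The case $K=0$ is contained in (3.1). If $A$ lay in one coset of a proper subgroup, then $|kA-\ell A|\le|G|/2$. Now (3.1) would give $\theta<1/(2h)$, contrary to (3.3). So $w_K\ge1$.

Suppose $K\ne0$ and $w_K<\alpha d_K$. Then
$$\sum_{x\in A/K}(1-f_K(x))=w_K+1-\alpha d_K<1.$$
Hence $f_K(x)+f_K(y)>1$ for distinct $x,y\in A/K$, and in particular $K$ is heavy. By (2.2), every solution in $A/K$ is constant. By (2.4), there is no constant solution. So $A/K$ is free, contradicting (M). ∎

**Lemma 8.** *Let $H$ be heavy. Then $d_H\nmid e$. If $h\ge5$, then also $|A+H|<2|A|$.*

*Proof.* We first show that $|A+H|<2|A|$ if either $h\ge5$ or $d_H\mid e$. Suppose not. By (2.4) and (2.1), some proper $K\ge H$ satisfies
$$(h-2)w_K\le d_K-2. \tag{3.5}$$
Then $d_K\ge h>M$, so some $q_p$ divides $d_K$. If $h\ge5$, then (3.4) and Lemma 6(e) contradict (3.5). If $h=4$ and $d_H\mid e$, then all primes are large and $d_K=4j+1$ divides $e$. So $w_K+1\ge2\alpha d_K>2j$, again contradicting (3.5).

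Now suppose $d_H\mid e$. Since $G$ is not cyclic, $H\ne0$. Take $U,V$ from Lemma 4. By (2.1), some proper $K\ge H$ satisfies
$$|U/K|+|V/K|+(h-2)w_K\le d_K.$$
Write $d_K=hj+s$ with $0\le s<h$. As $d_K\mid e$, we have $\alpha d_K>j$. Hence $|U/K|+|V/K|\ge2j+1$, and Lemma 7 gives $w_K\ge j+1$. It follows that $s\ge h-1$. But $s\le M\le h-2$ by (3.2). ∎

## 4. Small primes and the proof of Theorem 1

Let $K_1$ be the heavy subgroup given by Proposition 5. Among the heavy subgroups containing $K_1$, choose $H$ of largest order. Put
$$Q=G/H,\qquad B=A/H.$$

By Lemma 8, some prime $p$ divides $|Q|$ to a higher power than it divides $e$. Fix such a prime. Then $pq_p$ divides $|Q|$, and $Q$ contains a copy of $\mathbb Z_p^2$. Since $G_1/K_1$ is cyclic, $p$ is small, and so $h\ge6$. Lemmas 8 and 4 provide sets $U,V\subseteq B$.

**Lemma 9.** *If $H\le K<G$ and $[K:H]\ge4$, then $w_K\ge2\alpha d_K$.*

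*Proof.* Suppose not. The subgroup $K$ is not heavy, and
$$\sum_{x\in A/K}\big(\tfrac12-f_K(x)\big)=\frac{w_K+1}2-\alpha d_K<\frac12.$$
So $f_K>1/4$ at all but at most one point of $A/K$. By Lemma 7, the set $\{f_K>1/4\}$ has density at least $\alpha$. By (M), it contains a solution.

Apply (2.3) to this solution. It gives $6\lfloor u/4\rfloor\le u-2$, which forces $u\le3$. By (2.3) again, one of the fibres lies in a single coset of $K'$. Its density there exceeds $u/4\ge1/2$, so $K'$ is heavy.

Moreover $K'\ge K_1$, because $|K_1|$ is coprime to $6$. Since $|K'|\ge|K|/3>|H|$, this contradicts the choice of $H$. ∎

From now on, subgroups and their orders are taken in $Q$. The quantities $w_K$, $d_K$ and $|A+K|$ refer to the preimage of $K$ in $G$. For a proper subgroup $L<Q$, define
$$\kappa(L)=\min_{L\le K<Q}\frac{w_K}{d_K}.$$
This is a normalized form of Hamidoune's connectivity. Lemma 7 gives $\kappa(0)\ge\theta$, and Lemma 9 gives $\kappa(L)\ge2\theta$ when $|L|\ge4$.

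**Lemma 10.** *Let $L<Q$, and suppose each coset of $L$ contains at most $R$ points of $B$. Suppose $\lambda\le h-2$ and every sum of $\lambda$ copies of $\pm B$ contains a coset of $L$. Then*
$$\frac{2\theta|L|}{R}+(h-2-\lambda)\kappa(L)<1. \tag{4.1}$$

*Proof.* Remove $\lambda$ copies of $\pm B$ from the sum $U-V+(k-1)B-(\ell-1)B$. The remaining sum $S$ satisfies $S+L\ne Q$. By (2.1), some proper $K\ge L$ has
$$|U/K|+|V/K|+(h-2-\lambda)w_K\le d_K.$$
Finally,
$$\frac{|U/K|+|V/K|}{d_K}\ge\frac{|U+L|+|V+L|}{|Q|}\ge\frac{2\alpha|L|}{R}>\frac{2\theta|L|}{R}.\qquad∎$$

For $z\in Q$, let $\|z\|$ be the least $t$ with $z\in t(B-B)$. Every sum $X$ of $t$ copies of $\pm B$ has $X-X=t(B-B)$. So $X$ contains a translate of $\{0,z\}$ whenever $t\ge\|z\|$.

**Lemma 11.** *If $L<P\le Q$ and $t\kappa(L)\ge1/[P:L]$, then some $z\in P\setminus L$ has $\|z\|\le t$.*

*Proof.* By (2.1), the set $tB+L$ either equals $Q$ or has density greater than $t\kappa(L)$. So it contains two cosets of $L$ inside one coset of $P$. ∎

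We reach a contradiction in three steps.

### Step 1: $B-B$ contains no element of order $p$

Suppose it does, and let $L$ be the subgroup generated by that element. Let $R\ge2$ be the largest number of points of $B$ in a coset of $L$. By the Cauchy–Davenport theorem, Lemma 10 applies with
$$\lambda=\Big\lceil\frac{p-1}{R-1}\Big\rceil\le p-1.$$

The preimage of $L$ is not heavy, and $q_p\mid d_L$. So (3.4) and Lemma 9 give $\kappa(L)\ge2\theta_p$. By (4.1),
$$\theta_pN<1,\qquad\text{where}\quad N=\frac{2p}R+2(h-2-\lambda).$$

If $R=p$, then $N=2h-4$, contradicting Lemma 6(e). This covers $p=2$.

If $p=3$ and $R=2$, then $N=2h-5\ge3M/2$, contradicting Lemma 6(b).

Let $p\ge5$. If $\lambda\le2$, then $N\ge2h-6$. If $\lambda\ge3$, then $(\lambda-1)(R-1)\le p-2$ gives
$$2p\ge2(\lambda-1)(R-1)+4=(\lambda+1)R+(\lambda-3)(R-2)\ge(\lambda+1)R,$$
so $N\ge2h-3-\lambda$. In both cases $N\ge2h-2-p$. By (3.3), we get $(p-1)(2h-2-p)<ph$, that is,
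$$h<p+3+\frac4{p-2}.$$
This contradicts Lemma 6(d).

### Step 2: $p=2$

By Step 1, each subgroup $L$ of order $p$ admits $R=1$. It also has $w_L=|B|-1\ge\theta|Q|=p\theta d_L$. With Lemma 9, this gives
$$\kappa(L)\ge2\theta\qquad\text{when }|L|=p. \tag{4.2}$$

Put $t=\lceil1/(p^2\theta)\rceil$. Lemma 11, applied with $P\cong\mathbb Z_p^2$, gives $z$ of order $p$ with $\|z\|\le t$. Take $L=\langle z\rangle$ and
$$\lambda=(p-1)t<\frac{p-1}{p^2\theta}+p-1. \tag{4.3}$$
Every sum of $\lambda$ copies of $\pm B$ contains a coset of $L$.

We check that $\lambda\le h-2$. This is clear if $t=1$. If $p=2$, then $t\le M/2$ by Lemma 6(b). Otherwise $t<2/(p^2\theta)$, and (3.3) gives $\lambda<2h/p\le h-2$.

Now (4.1), (4.2) and (4.3) yield
$$\theta(h-1)<\frac12+\frac{p-1}{p^2}. \tag{4.4}$$
If $p\ge5$, the left side is at least $\frac45\cdot\frac56=\frac23$, while the right side is at most $0.66$. So $p\le3$.

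Suppose $p=3$. By Lemma 6(c), $e$ is odd. Every prime factor of $e$ divides $e/\gcd(e,M)$, so this quotient is at least $9$ unless $e=q_3$. If it is at least $9$, then (3.2) gives
$$\theta(h-1)\ge\frac89\cdot\frac56>\frac{13}{18},$$
contradicting (4.4).

Hence $e=q_3$ and $\theta=\theta_3=j/q_3$, where $j\in\{1,2\}$ by the proof of Lemma 6(b). For proper $K\ge L$ we have $|A+K|\ge3|A|$, so $w_K+1>3\theta d_K$. As $d_K$ is a power of $3$, the number $3\theta d_K$ is either an integer or less than $1$. Since $w_K\ge1$, it follows that $\kappa(L)\ge3\theta$.

Now (4.1) and (4.3) give $3\theta(h-2)<5/3$. But $3\theta(h-2)\ge3\theta_3M=2$. This contradiction shows that $p=2$.

### Step 3: $p=2$ is impossible

Suppose some $z$ of order $2$ has $\|z\|\le2$. Then (4.1) with $\lambda=2$, together with (4.2), gives $2\theta(h-2)<1$. This contradicts Lemma 6(e).

So every element of order $2$ has $\|z\|\ge3$. This has two consequences.

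- Step 2 found such an element with $\|z\|\le M/2$. Hence $M\ge8$ and $h\ge10$.
- The set $B-B$ contains no element of order $2$ or $4$. Hence $B$ has at most one point in each coset of any subgroup of order $4$.

By (4.4), $\theta(h-1)<3/4$. Parts (a) and (c) of Lemma 6 now show that there are no large primes and that $4M\nmid e$. Therefore
$$e=2M,\qquad\theta=\frac1{2M},\qquad|Q|\ge4M\ge32.$$

Every proper subgroup $K$ of order at least $4$ has $|A+K|\ge4|A|$, so $w_K+1>2d_K/M$. The right side is a power of $2$, and $w_K\ge1$. Hence
$$\kappa(L)\ge\frac2M\qquad\text{when }|L|\ge4. \tag{4.5}$$

Let $Q[4]=\{x\in Q:4x=0\}$.

*Case $|Q[4]|\ge16$.* By Lemma 11, some nonzero $y\in Q[4]$ has $\|y\|\le M/8$. Either $y$ or $2y$ is an element $z$ of order $2$ with $\|z\|\le M/4$.

The group $Q/\langle z\rangle$ has at least eight elements killed by $4$, so it is not cyclic. Choose $P$ with $P/\langle z\rangle\cong\mathbb Z_2^2$. By (4.2) and Lemma 11, some $z'\in P\setminus\langle z\rangle$ has $\|z'\|\le M/4$.

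Then $L=\{0,z\}+\{0,z'\}$ is a subgroup of order $4$, and Lemma 10 applies with $\lambda=M/2$. By (4.5), $(h-2-\lambda)\kappa(L)\ge1$, contradicting (4.1).

*Case $|Q[4]|\le8$.* Since $Q$ has exponent at most $2M$ and order at least $4M\ge32$, we must have $Q\cong\mathbb Z_{2M}\times\mathbb Z_2$. The group $G$ has no direct factor $\mathbb Z_2$, so $H\ne0$. Lemma 7 gives $|B|-1\ge4M\alpha>2$.

Thus $w_K\ge3$ whenever $|K|\le2$. With (4.5), this gives
$$\kappa(0)\ge\frac3{4M},\qquad\kappa(L)\ge\frac3{2M}\quad\text{when }|L|=2.$$
By Lemma 11, some $z$ of order $2$ has $\|z\|\le\lceil M/3\rceil\le(M+2)/3$. Applying (4.1) to $\langle z\rangle$ gives
$$1>\frac2M+\Big(M-\frac{M+2}3\Big)\frac3{2M}=1+\frac1M.$$
This contradiction proves Theorem 1. ∎

## 5. Extremal sets and compact groups

We use two further results. Vosper's theorem [11] says that a set $B\subseteq\mathbb F_p$ with $|B|\ge2$ and $|2B|=2|B|-1\le p-2$ is an arithmetic progression. Plagne's theorem [10] says that if $k\ge3$ and $p\nmid M$, then every free subset of $\mathbb F_p$ of maximum size is an arithmetic progression.

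**Proof of Theorem 2.** Theorem 1 gives the size. Let $A$ be free of density $m/p$. By Proposition 5 and (2.4), some hyperplane $K$ is heavy. Put $B=A/K$ and $f=f_K$.

By (2.4) and (2.1), $(h-2)(|B|-1)\le hm-1$, so $|B|\le2m$. Hence Lemma 4 applies, and (2.1) gives
$$2m+(h-2)(|B|-1)\le hm+1.$$
Thus $|B|\le m+1$. If $|B|=m$, then all fibres are full and $B$ is free. Plagne's theorem gives the first form.

Suppose $|B|=m+1$. Then $\sum_{x\in B}(1-f(x))=1$, and $B$ is not free. Take any solution in $B$, with a term $x$ on the left and a term $y$ on the right. By (2.4), no value occurs on both sides. By (2.2), $f(x)+f(y)=1$, and all other fibres over $B$ are full. A full fibre cannot occur in a solution, again by (2.2). So the solution is $kx=\ell y$.

Let $X$ and $Y$ be the fibres over $x$ and $y$. Then
$$|kX|+|\ell Y|\le|K|=|X|+|Y|.$$
Hence $|kX|=|X|$, so $X$ is a coset of a proper subspace $W$ of $K$. Now $f(y)>1/2$, so (2.2) forces $\ell=1$. Also $Y$ is the complement of $kX$ in its coset of $K$.

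The points $x$ and $y$ are determined by $f$, so the solution is unique. Thus $|kB\cap B|=1$ and $|kB|\le p-m=km+1$. The Cauchy–Davenport theorem gives $|2B|=2m+1$. By Vosper's theorem we may assume $B=[a,a+m]$.

Uniqueness forces $x$ to be an endpoint, and by symmetry we may take $x=a+m$. Then $y-1\in kB$, so $y-1\notin B$ and $y=a$. Since $kx=y\ne x$, we have $x\ne0$. A shear therefore moves $X$ to $\{x\}\times W$, which gives the second form.

Conversely, if $\ell=1$ and $k(a+m)=a$, then this is the only solution in $[a,a+m]$. So the sets of the second form are free. ∎

**Proof of Corollary 3.** The arc $\big(\ell/(Mh),\,k/(Mh)\big)\subset\mathbb T$ is free and has measure $1/h$. Pulling back free sets along characters gives the lower bound.

For the upper bound we may take $A$ compact, by inner regularity. By Theorem 1, it suffices to find an open subgroup $K$ for which $A/K$ is free.

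If $G$ has finite exponent, it is profinite. The closed set $kA-\ell A$ misses $0$, so it misses an open subgroup $K$.

If $G$ has infinite exponent, then $\sup_\chi\mu(\chi(G))\ge1/h$, so we may assume $A$ has measure greater than $1/h$. Kneser's theorem for compact groups [7] says that a sum of two compact sets has open stabilizer whenever its measure is less than the sum of their measures. Hence some partial sum of $kA-\ell A$ has an open stabilizer $K$. This $K$ also stabilizes $kA-\ell A$, so $A/K$ is free. ∎

## References

1. B. Bajnok, *On the maximum size of a $(k,l)$-sum-free subset of an abelian group*, Int. J. Number Theory 5 (2009), 953–971.
2. B. Bajnok, *A walk through some newer parts of additive combinatorics*, arXiv:2211.01893.
3. B. Bajnok and R. Matzke, *The maximum size of $(k,l)$-sum-free sets in cyclic groups*, Bull. Aust. Math. Soc. 99 (2019), 184–194.
4. B. Green and I. Z. Ruzsa, *Sum-free sets in abelian groups*, Israel J. Math. 147 (2005), 157–188.
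5. Y. O. Hamidoune and A. Plagne, *A new critical pair theorem applied to sum-free sets in Abelian groups*, Comment. Math. Helv. 79 (2004), 183–207.
6. R. Kannan and L. Lovász, *Covering minima and lattice-point-free convex bodies*, Ann. of Math. 128 (1988), 577–602.
7. M. Kneser, *Summenmengen in lokalkompakten abelschen Gruppen*, Math. Z. 66 (1956), 88–110.
8. N. Kravitz, *The largest $(k,\ell)$-sum-free sets in compact abelian groups*, arXiv:1901.03233.
9. M. Lee, *Sets with few differences in abelian groups*, arXiv:1508.05524.
10. A. Plagne, *Maximal $(k,l)$-free sets in $\mathbb Z/p\mathbb Z$ are arithmetic progressions*, Bull. Austral. Math. Soc. 65 (2002), 137–144.
11. A. G. Vosper, *The critical pairs of subsets of a group of prime order*, J. London Math. Soc. 31 (1956), 200–205.
12. X. Wei, X. Zhang and G. Ge, *The Hilton–Milner type results of $(k,\ell)$-sum-free sets in $\mathbb F_p^n$*, arXiv preprint, December 2025.
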